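# Landau's critical velocity for a guided condensate past an arbitrary attractive obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Bose–Einstein condensate flowing past an attractive obstacle in a channel with Neumann walls. The three-dimensional Gross–Pitaevskii equation is used without any reduction to one dimension. We prove that the critical velocity is exactly Landau's whenever the line density of the incident beam is below a threshold fixed by the shape of the channel. The threshold does not depend on the obstacle, which may be arbitrarily deep, long or finely structured. A stationary flow with no vortices and no drag exists at every velocity up to and including that of sound. Below the sound velocity this flow is energetically and nonlinearly stable.

## 1 Introduction

Moving a focused laser beam through a condensate is a standard test of superfluidity, and it has been done with both repulsive and attractive beams [1]. Landau's argument [2] places the onset of dissipation at the velocity of sound. A finite obstacle usually lowers this value, because it sheds vortices [3] or, in one dimension, solitons [4].

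Pavloff [5], building on work with Leboeuf [6], pointed out an exception. In a one-dimensional (1D) model of an atom laser, an attractive obstacle raises the density and slows the fluid, so Landau's value should be reached. He supported this by exact solutions for delta and square wells, and by numerics for a Gaussian well. Huynh, Albert and Larré [7] extended the conclusion to general nonlinearities, analytically for narrow and wide wells and numerically beyond these limits.

The rigorous 1D theory for obstacles of general shape, due to Mariş [8] and to Arcoya, López-Martínez and Martínez-Teruel [9], concerns repulsive potentials. In higher dimension, Béthuel, Gravejat and Saut [10] constructed flows past weak potentials at a fixed subsonic velocity.

The reasoning of Ref. [5] needs the velocity to be inversely proportional to the density, and this is true only in one dimension. An obstacle that occupies part of the cross-section draws the current towards itself and accelerates the fluid near its ends. In simulations of extended planar condensates, attractive beams do nucleate vortices at their front [11]. A narrow guide does not obviously help. A deep well destroys the transverse profile on which the 1D reduction rests, and near the sound velocity there is no margin to absorb an error.

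Here we show that Landau's value is nevertheless attained exactly in a three-dimensional channel. The only smallness condition is on the incident beam. To our knowledge, this is the first result of this kind beyond one dimension that allows obstacles of unrestricted strength and shape.

Section 2 sets up the problem and states the result. Section 3 proves it. We control the phase (Secs. 3.1 and 3.2), the current (Sec. 3.3) and the mean density (Sec. 3.4), and then establish stability and existence (Secs. 3.5–3.7). Section 4 discusses the scope of the result.

## 2 A criterion for stable superflow

The channel is $\mathbb R\times\Omega$, where $\Omega\subset\mathbb R^2$ is smooth, bounded and connected. We write $r=(x,y)$ and denote by $e$ the unit vector along $x$. A subscript 1 marks the component along $e$. Units are such that $\hbar=m=1$ and $\Omega$ has area 1, and we put $\langle f\rangle(x)=\int_\Omega f\,dy$.

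We normalize the incident density to 1 and remove the phase due to the chemical potential. The Gross–Pitaevskii equation is then

$$
i\partial_t\psi=-\tfrac12\Delta\psi+\big[V(r)+\varepsilon^2(|\psi|^2-1-v^2/2)\big]\psi,\qquad \partial_\nu\psi=0\ \text{ on the wall}. \tag{1}
$$

Here $\varepsilon^2=4\pi a_{sc}n_{1D}$, where $a_{sc}>0$ is the scattering length and $n_{1D}$ is the incident line density. The sound velocity is $\varepsilon$ and the beam velocity is $\varepsilon v$. The excitations of the fluid at rest have energy $q(\varepsilon^2+q^2/4)^{1/2}$, where $q^2-k_x^2$ is a Neumann eigenvalue of $\Omega$. Landau's criterion therefore reads $v<1$.

A stationary vortex-free flow has the form $\psi=\rho e^{i\varepsilon v\theta}$ with $\rho>0$. With $n=\rho^2$ and $u=\nabla\theta$, it obeys

$$
\operatorname{div}(nu)=0,\qquad \langle nu_1\rangle=1, \tag{2}
$$

$$
\Delta\rho=\big[2V+\varepsilon^2\big(2n-2+v^2(|u|^2-1)\big)\big]\rho . \tag{3}
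$$

Following Ref. [5], we require a superflow to exert no drag, the drag being $F_d=-\int V\,\partial_x|\psi|^2$. We also require stability. Under $\psi\to\psi(1+a)e^{i\varphi}$, the second-order change of the energy is

$$
Q(a,\varphi)=\tfrac12\int n|\nabla\varphi+2\varepsilon v\,a\,u|^2+\tfrac12\int n|\nabla a|^2+2\varepsilon^2\int\big(n^2-v^2n|u|^2\big)a^2 . \tag{4}
$$

For $v>1$, no flow that becomes uniform at infinity has $Q\ge0$. To see this, take a wide bump $\varphi(x)$ far from the obstacle and $a=-\varphi'/(2\varepsilon v)$. Our result is the converse.

**Theorem.** *There are $\varepsilon_0,\rho_0>0$, depending only on $\Omega$, with the following property. Let $0<\varepsilon\le\varepsilon_0$ and $0<v\le1$, and let $V\le0$ be any bounded integrable potential. Then (2)–(3) have a solution $\psi$ such that:*

*(i) $\rho\ge\rho_0$ and $F_d=0$. The functions $\rho-1$, $\nabla\rho$ and $u-e$ are square integrable and tend uniformly to zero as $|x|\to\infty$.*

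*(ii) For all real $a,\varphi\in H^1$,*

$$
Q(a,\varphi)\ge\tfrac12\int n|\nabla\varphi+2\varepsilon v\,a\,u|^2+\tfrac14\int n|\nabla a|^2+\tfrac12\varepsilon^2(1-v^2)\int a^2 . \tag{5}
$$

*(iii) Suppose $v<1$. Let $\psi Z$ be an energy-conserving solution of (1), with $Z-1$ continuous in time in $H^1$ and initially small enough. Then, as long as it exists, $Z=e^{i\chi(x,t)}(1+\zeta)$ with*

$$
\|\partial_x\chi\|_{L^2}+\|\zeta\|_{H^1}+|F_d(t)|\le C_\psi\|Z(0)-1\|_{H^1}.
$$

In one dimension $u=1/n$, so the inequality $n\ge1$ makes the last term of (4) nonnegative. To measure the departure from this situation we introduce

$$
\tau=1/n,\qquad \omega=u-\tau e,\qquad D=n|\omega|^2,\qquad\text{so that}\qquad n|u|^2=\tau+2\omega_1+D. \tag{6}
$$

We shall find that, after averaging, $\tau\le1$ and the distortion $\omega$ lowers the kinetic energy, up to controllable errors.

## 3 Determination of the critical velocity

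We first consider flows with $0<v<1$ for which $V\le0$, $\rho$ and $u$ are periodic in $x$. By elliptic regularity, $\rho$ and $\theta$ are locally in $W^{2,p}$ up to the wall for every finite $p$. For a constant $\gamma\le1/2$, define

$$
\kappa(x)=\tfrac\gamma2e^{-\gamma|x|},\qquad [f]=\kappa*\langle f\rangle,\qquad \sigma=[\tau].
$$

In Secs. 3.2–3.5 we assume

$$
\sigma\le2,\qquad \varepsilon v\,|\theta(r)-\theta(r')|\le1\quad\text{for }|x-x'|\le2/\gamma . \tag{7}
$$

A continuity argument will remove this assumption. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\Omega$. They do not depend on $V$, $v$, $\varepsilon$, $\gamma$ or the period. We shall fix $\gamma$ small, and then $\varepsilon_0$ small compared with $\gamma$.

### 3.1 A local bound on the phase

Equation (2) describes conduction in a medium of conductivity $n$. No upper bound on $n$, even an integral one, is uniform in $V$. We need the following substitute for the usual elliptic estimate. Balls and spheres of radius $s$ in $\mathbb R^3$ are denoted by $B_s$ and $S_s$.

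*Let $\mathcal A$ be a bounded, symmetric, uniformly elliptic matrix field on $B_2$. Let $\alpha,\rho,\theta$ be Lipschitz functions with*

$$
0<\rho/2\le\alpha\le\rho,\qquad-\operatorname{div}(\mathcal A\nabla\alpha)+\alpha^3\ge0,\qquad\operatorname{div}(\rho^2\mathcal A\nabla\theta)=0. \tag{8}
$$

*There are $\delta$ and $C$, depending only on the ellipticity constants, such that if $m=\inf_{B_1}\rho\le\delta$, then for every real $t$*

$$
\sup_{B_{1/2}}|\theta-t|^2\le C\int_{B_1}\Big(\frac{\rho^2}{m^2}|\nabla\theta|^2+(\theta-t)^2\Big). \tag{9}
$$

We first show that many spheres carry a moderate density. Let $N$ be a large constant. Call $s\in(1/2,1)$ *bad* if, for some integer $j\ge1$, the set $S_s\cap\{\alpha>2^jNm\}$ has area larger than $2^{-4j}$. Let $j(s)$ be the least such $j$, and let $E_s$ be the corresponding set. For all other radii, called *good*, summation over $j$ gives

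$$
\|\rho\|_{L^3(S_s)}\le CNm . \tag{10}
$$

Suppose that the bad radii have measure at least $1/4$. Let $\mu$ have density $1/|E_s|$ on $E_s$ for each bad $s$, and density zero elsewhere. Its mass $|\mu|$ is at least $1/4$, and its density is bounded because $\alpha$ is bounded. Let $\mu_j$ be the part of $\mu$ where $j(s)=j$.

The Dirichlet Green function $G$ of $-\operatorname{div}(\mathcal A\nabla)$ in $B_2$ is symmetric. It satisfies $G(p,q)\le C/|p-q|$, and $G\ge c$ on $B_1\times B_1$ [12]. The mean of $1/|p-q|$ over $q\in E_s$ is at most $\min\{\,||p|-s|^{-1},\,C2^{2j(s)}\}$. Its $L^6$ norm over $p\in S_{s'}$ is at most $C|s-s'|^{-2/3}$. Integrating in $s$,

$$
G\mu_j\le Cj,\qquad\|G\mu\|_{L^6(B_2)}\le C. \tag{11}
$$

Fix a large constant $\lambda$. Remove from each $\mu_j$ the points where $\lambda G\mu>2^jN$. By the symmetry of $G$, the mass removed is at most

$$
\sum_j\frac{\lambda}{2^jN}\int G\mu_j\,d\mu\le\frac{C\lambda}{N}|\mu| .
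$$

Choose $N\ge2C\lambda$. The remaining measure $\mu'$ then has mass at least $1/8$, and $P=\lambda m\,G\mu'$ satisfies $P\le\alpha$ almost everywhere for $\mu'$.

The function $w=(P-G(P^3)-\alpha)_+$ lies in $H^1_0(B_2)$ and vanishes $\mu'$-almost everywhere. Also $\alpha<P$ wherever $w>0$. Hence (8) gives

$$
\int\mathcal A\nabla w\cdot\nabla w\le\lambda m\int w\,d\mu'+\int(\alpha^3-P^3)w\le0 ,
$$

so $w=0$. By (11), $G(P^3)\le C(\lambda m)^3$. Therefore $\alpha\ge c\lambda m-C(\lambda m)^3$ on $B_1$. For $\lambda$ large and then $\delta$ small, this exceeds $2m$, which contradicts $\alpha\le\rho$. Thus the good radii have measure at least $1/4$.

We now run De Giorgi's iteration on good spheres. The idea of using the Sobolev inequality on selected spheres is taken from Bella and Schäffner [13]. Choose $1=s_0>s_1>\dots>1/2$ so that the good radii in $(s_{k+1},s_k)$ have measure $2^{-k-3}$. For $h>0$, put

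$$
\hat\rho=\rho/m\ge1,\qquad f_k=\big(\theta-t-h(1-2^{-k})\big)_+,\qquad Y_k=\int_{B_{s_k}}\big(\hat\rho^2|\nabla f_k|^2+f_k^2\big).
$$

There is a good $s\in(s_{k+1},s_k)$ for which the same integrand has integral at most $2^{k+3}Y_k$ over $S_s$. Note that $f_{k+1}\le2^{k+1}f_k^2/h$. Testing the equation for $\theta$ with $f_{k+1}$ on $B_s$, and using (10) and $H^1(S_s)\subset L^{12}(S_s)$, we get

$$
\int_{B_s}\hat\rho^2|\nabla f_{k+1}|^2\le C\|\hat\rho\|_{L^3(S_s)}\|f_{k+1}\|_{L^6(S_s)}\|\hat\rho\nabla f_k\|_{L^2(S_s)}\le C8^kY_k^{3/2}/h .
$$

Likewise $\int_{B_s}f_{k+1}^2\le2^{k+1}h^{-1}\int_{B_s}f_k^3\le C2^kY_k^{3/2}/h$. So $Y_{k+1}\le C8^kY_k^{3/2}/h$, and $Y_k\to0$ if $h$ is a large enough multiple of $Y_0^{1/2}$. The same argument for $-\theta$ completes the proof of (9).

### 3.2 Density and phase in the channel

We show that (7) implies

$$
\rho\ge\rho_0,\qquad|\theta(r)-\theta(r')|\le K\quad\text{for }|x-x'|\le1, \tag{12}
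$$

where $\rho_0$ and $K\ge1$ depend only on $\Omega$, and in particular not on $\gamma$.

Fix a point $p$ with abscissa $x_p$, and set $\alpha=\rho\cos\big(\varepsilon v(\theta-\theta(p))\big)$. For $|x-x_p|\le2/\gamma$ we have $\rho/2\le\alpha\le\rho$. The function $\alpha$ is the real part of a constant multiple of $\psi$. Since $V\le0$, Eq. (1) gives

$$
\Delta\alpha\le2\varepsilon^2\rho^2\alpha\le8\varepsilon^2\alpha^3 .
$$

Near the wall we flatten the boundary and reflect evenly. For small $\varepsilon$, (8) then holds in a coordinate ball about $p$. Its radius $2l_0$ and the ellipticity constants depend only on $\Omega$. We take this ball within $|x-x_p|\le1$.

For the density, let $T=\min(\alpha,1)$. If $\varepsilon\le\gamma/3$, then $\Delta T\le\gamma^2T$ weakly, and hence $\langle T\rangle''\le\gamma^2\langle T\rangle$. Since $\sigma(x_p)\le2$, some section within distance $1/\gamma$ of $p$ has $\langle\tau\rangle\le4$. On half of that section $\tau\le8$, so $\langle T\rangle\ge1/12$ there. Comparison with hyperbolic sines vanishing at $x_p\pm2/\gamma$ gives

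$$
\langle T\rangle\ge\frac{\sinh1}{12\sinh3}\qquad\text{for }|x-x_p|\le1/\gamma .
$$

The weak Harnack inequality [14] bounds the infimum of a nonnegative supersolution from below by a multiple of its local mean. It yields $\rho(p)\ge T(p)\ge\rho_0$.

For the phase, let $l_i=2^{-i}l_0$. Let $m_i$ be the infimum of $\rho$ on $B_{l_i}(p)$, and let $\theta_i$ be the mean of $\theta$ there. Put $E=\int_{|x-x_p|\le1}n|u|^2$. Let $k$ be the first index with $l_km_k\le\delta$. Poincaré's inequality gives

$$
|\theta_{i+1}-\theta_i|^2\le\frac{CE}{l_im_i^2}\le CE\,l_i\qquad(i<k).
$$

The system (8) is invariant under $(\alpha,\rho,\theta)\to(l\alpha,l\rho,\theta)(p+l\,\cdot)$. So (9) applies at scale $l_k$ and gives $|\theta(p)-\theta_k|^2\le CE/(l_km_k^2)$. This is at most $CE$, because $m_k\ge m_{k-1}>\delta/(2l_k)$ if $k\ge1$, and $m_0\ge\rho_0$. Summing, $|\theta(p)-\theta_0|\le C\sqrt E$.

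One more use of Poincaré's inequality shows that the oscillation of $\theta$ on a piece of channel of length 1 is at most $C(\int n|u|^2)^{1/2}$. The integral is over the concentric piece of length 3.

It remains to bound this energy. By (2), $\theta$ increases in each period by the integral of $n|u|^2$ over that period. Hence $\theta\to\pm\infty$ as $x\to\pm\infty$. Testing (2) with $\theta$ truncated between two levels gives

$$
\int_{t_1<\theta<t_2}n|u|^2=t_2-t_1 . \tag{13}
$$

Let $K_*$ be the largest oscillation on a piece of length 1, which is finite by periodicity. By (13), the energy of a piece of length 3 is at most $3K_*$. Thus $K_*\le C\sqrt{3K_*}$, and (12) follows.

From now on we freely use the consequences $\tau\le C$, $|\omega|\le C\sqrt D$ and $|\tau-1|\le C\min(1,|n-1|)$.

### 3.3 Distortion of the current

We need two inequalities for $\omega$. The first is

$$
\int b^2D\le C\int n\big(b^2+|\nabla b|^2\big). \tag{14}
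$$

Here $b$ is Lipschitz and either decays exponentially or is periodic. In the periodic case, integrals are over one period.

Write $\bar\theta=\langle\theta\rangle$ and $\ell(x)=\int_x^{x+1}\bar\theta$. By (12), $|\theta-\ell|\le K$ and $|\ell'|\le K$. The field $n\omega=nu-e$ is divergence free and tangent to the wall. Testing it with $(\theta-\ell)b^2$ gives

$$
\int b^2D=-\int b^2(\tau-\ell')\,n\omega_1-2\int(\theta-\ell)\,b\,n\omega\cdot\nabla b .
$$

Since $n|\omega|=\sqrt{nD}$, the Cauchy–Schwarz inequality yields (14).

The second inequality holds at every $x$, provided $\gamma$ is small:

$$
\big[2\omega_1+\tfrac32D\big]\le C\gamma\,\big[(\tau-1)^2\big]. \tag{15}
$$

It is a local form of Thomson's principle: a current that is free to redistribute itself has less kinetic energy than a uniform current.

To prove it, set $\Gamma(x)=\langle nu_1(\theta-\bar\theta)\rangle$. By (2) and (6),

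$$
\Gamma'=\langle n|u|^2-u_1\rangle=\langle\omega_1+D\rangle .
$$

Consider the bounded sets

$$
R_+(x)=\{r':x'<x,\ \theta(r')>\bar\theta(x)\},\qquad R_-(x)=\{r':x'>x,\ \theta(r')<\bar\theta(x)\}.
$$

Integration by parts gives $\int_{R_\pm}n|u|^2=\langle nu_1(\theta-\bar\theta)_\pm\rangle$ and $\int_{R_\pm}u_1=\langle(\theta-\bar\theta)_\pm\rangle$, where $f_\pm=\max(\pm f,0)$. The two integrals of $u_1$ are equal. Therefore

$$
\Gamma=\Big(\int_{R_+}-\int_{R_-}\Big)n|u|^2=\Big(\int_{R_+}-\int_{R_-}\Big)(\omega_1+D). \tag{16}
$$

By the maximum principle, $\theta$ to the left of a section is at most its maximum on that section. To the right, it is at least its minimum on that section. The first expression in (16), with (12) and (13), then gives $|\Gamma|\le K$.

Let $I$ be a unit interval, and let $I^*$ be its enlargement by $L=K+2$ on each side. We claim that

$$
\int_I|\Gamma|\,dx\le CX,\qquad\text{where}\qquad X=\int_{I^*\times\Omega}\big(D+(\tau-1)^2\big). \tag{17}
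$$

Since $|\Gamma|\le K$, we may assume that $X$ is small. From $\bar\theta'-1=\langle\tau-1+\omega_1\rangle$ we obtain

$$
|\bar\theta(x)-\bar\theta(x')-(x-x')|\le C\sqrt{X|x-x'|}\qquad(x,x'\in I^*).
$$

For $x\in I$, this gives $\bar\theta(x-L)+K<\bar\theta(x)<\bar\theta(x+L)-K$. By the maximum principle, $R_\pm(x)\subset I^*\times\Omega$. For $r'\in R_\pm(x)$, the same estimate gives $|x-x'|\le2|\theta(r')-\bar\theta(x')|+CX$. Fubini's theorem and the second expression in (16) now yield

$$
\int_I|\Gamma|\,dx\le C\int_{I^*\times\Omega}\Big(D+|\omega|\big(|\theta-\bar\theta|+X\big)\Big).
$$

The transverse gradient of $\theta$ is the transverse part of $\omega$. Hence $\langle(\theta-\bar\theta)^2\rangle\le C\langle D\rangle$, and (17) follows.

Finally, $|\kappa'|=\gamma\kappa$, and $\kappa$ varies by a bounded factor on each $I^*$. Summing (17) gives

$$
[\omega_1+D]=\kappa'*\Gamma\le C\gamma\,[D+(\tau-1)^2].
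$$

When $C\gamma\le1/4$, this implies (15).

### 3.4 Mean density

We now show that, for $\eta_v=c(1-v^2)$ with a suitable $c\le1$,

$$
\max\sigma\le1+\eta_v\quad\Longrightarrow\quad\max\sigma\le1 . \tag{18}
$$

Rewriting (3) for $\tau=\rho^{-2}$ and using (6), we find

$$
\Delta\tau=-4V\tau+\tfrac32n|\nabla\tau|^2+4\varepsilon^2(1-v^2)(\tau-1)-2\varepsilon^2v^2\Big\{(\tau-1)^2(\tau+2)+\tau^2(2\omega_1+D)\Big\}.
$$

The first term is nonnegative and can be dropped. With $b=(\tau-1)_+$ we have $\tau^2\le\frac54+5b^2$. Also $2|\tau^2-1||\omega|\le\frac14D+C(\tau-1)^2$. Hence

$$
\tau^2(2\omega_1+D)\le2\omega_1+\tfrac32D+5b^2D+C(\tau-1)^2 .
$$

Apply (14) to $b$ multiplied by a translate of $\sqrt\kappa$. Since $n\le1$ where $b>0$, we get $[b^2D]\le C[(\tau-1)^2+|\nabla\tau|^2]$. Together with (15), this gives

$$
\sigma''\ge\big(\tfrac32\rho_0^2-C\varepsilon^2\big)[|\nabla\tau|^2]+4\varepsilon^2(1-v^2)(\sigma-1)-C\varepsilon^2[(\tau-1)^2].
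$$

Poincaré's inequality for the probability measure $\kappa\,dx\,dy$ reads

$$
[(\tau-1)^2]\le(\sigma-1)^2+C\gamma^{-2}[|\nabla\tau|^2].
$$

For $\varepsilon\le c\gamma$ the gradient terms therefore have a nonnegative sum, and

$$
\sigma''\ge4\varepsilon^2(1-v^2)(\sigma-1)-C\varepsilon^2(\sigma-1)^2 .
$$

The function $\sigma$ is periodic and $C^2$. If its maximum lay in $(1,1+\eta_v]$, we would have $\sigma''>0$ there, which is impossible. This proves (18).

### 3.5 Energetic stability

Suppose now that $\sigma\le1$. We prove (5) for Lipschitz $a$, either compactly supported or periodic. By (4), this amounts to an inequality involving only $a^2$ and $|\nabla a|^2$. So we may take $a\ge0$ and $a\not\equiv0$. We start from the identity

$$
n^2-v^2n|u|^2=(1-v^2)\tau+(1+2\tau)(n-1)^2+3(1-\tau)-v^2(2\omega_1+D). \tag{19}
$$

The last two terms are controlled only on average. We therefore compare $a$ with $A(x)=[a^2]^{1/2}$. Put

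$$
H=\int n|\nabla a|^2,\qquad W=\int(n-1)^2a^2 .
$$

The definition of $A$ gives $|A'|\le\gamma A/2$ and $A'^2\le[(\partial_xa)^2]$. The triangle inequality gives $(a(r)-A(x))^2\le\int\kappa(x-x')\,(a(r)-a(r'))^2\,dr'$. Consequently

$$
\int\big(A'^2+(a-A)^2\big)\le C\gamma^{-2}H . \tag{20}
$$

For the third term of (19), note that $\int A^2(1-\tau)=\int a^2(1-\sigma)\ge0$. Since $|a^2-A^2|\le2a|a-A|+(a-A)^2$, we obtain

$$
3\int a^2(1-\tau)\ge-\tfrac14W-C\gamma^{-2}H . \tag{21}
$$

For the fourth term, let $b=(a-A)_+$. We have

$$
a^2\le\tfrac54A^2+5b^2,\qquad 2|a^2-A^2||\omega|\le\tfrac1{20}(a^2+A^2)D+C(a-A)^2 .
$$

It follows that

$$
a^2(2\omega_1+D)\le A^2\big(2\omega_1+\tfrac32D\big)+6b^2D+C(a-A)^2 . \tag{22}
$$

Integrating (15) against $\langle a^2\rangle$ gives

$$
\int A^2\big(2\omega_1+\tfrac32D\big)\le C\gamma\int A^2(\tau-1)^2\le C\gamma W+C\gamma^{-2}H .
$$

We now fix $\gamma$ so that (15) holds and the coefficient of $W$ here is at most $1/4$.

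Next, (14) gives

$$
6\int b^2D\le CH+C\int_{a>A}n\,(b^2+A'^2).
$$

Split the last integral at $n=M$, where $M\ge2$. Where $n\le M$, use (20). Where $n>M$, use $n\le4(n-1)^2/M$, together with $b^2+A'^2\le2a^2$ on $\{a>A\}$. For a large fixed $M$, the result is at most $\frac14W+C\gamma^{-2}H$.

Collecting these bounds in (19), (21) and (22),

$$
\int(n^2-v^2n|u|^2)a^2\ge\int\Big((1-v^2)\tau+\tfrac14(n-1)^2\Big)a^2-C\gamma^{-2}H .
$$

The coefficient of $a^2$ on the right is at least $(1-v^2)/4$, as one sees by separating $n\le4$ from $n>4$. For $\varepsilon\le c\gamma$, substitution in (4) gives (5).

### 3.6 Construction of the flow

Choose $\varepsilon_0$ so that all the preceding estimates hold and $\varepsilon_0K(2/\gamma+1)\le1/2$. This choice involves only $\Omega$.

Let $v<1$. Restrict $V$ to $|x|<\Lambda/2$, extend it periodically, and multiply it by $t\in[0,1]$. For each positive periodic $\rho$, Eq. (2) with the wall condition determines a unique periodic gradient $u$. By Schauder theory, $u\in C^{0,1/2}$ depends smoothly on $\rho\in C^{0,1/2}$. Thus (3) is an equation for $\rho$ alone, in the periodic Neumann space $W^{2,4}$. Its linearization is a compact perturbation of the Laplacian, hence Fredholm of index zero.

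Call a solution *admissible* if it satisfies (7) and $\sigma\le1$. At $t=0$ the uniform flow is admissible. We show that the set of $t$ with an admissible solution is open and closed.

Suppose $\delta\rho=\rho a$ lies in the kernel of the linearization at an admissible solution. Let $\varphi$ be the accompanying change of the phase $\varepsilon v\theta$. Then

$$
-\operatorname{div}(n\nabla a)+4\varepsilon^2n^2a+2\varepsilon v\,nu\cdot\nabla\varphi=0,
$$

and $n(\nabla\varphi+2\varepsilon v\,a\,u)$ is divergence free with zero flux. Testing these two relations with $a$ and $\varphi$ and adding gives $Q(a,\varphi)=0$ over one period. By (5), $a=0$.

The implicit function theorem therefore gives solutions for nearby $t$. By (12) and the choice of $\varepsilon_0$, an admissible solution satisfies (7) with a margin. The nearby solutions thus satisfy (7) and $\sigma\le1+\eta_v$. By (18), they are admissible.

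For closedness, the maximum principle applied to (3) gives

$$
\rho_0^2\le n\le\tfrac32+\|V\|_\infty/\varepsilon^2 .
$$

So $\psi$ and $\Delta\psi$ are bounded. Hence $\psi$ is bounded in $W^{2,p}$ on every piece of unit length, uniformly in $t$, $v$ and $\Lambda$. Admissibility passes to limits, and we reach $t=1$.

To let $\Lambda\to\infty$, multiply (3) by $\rho$ and integrate over a period. By (2), $\langle n|u|^2\rangle=\langle n|u-e|^2\rangle+2-\langle n\rangle$, and so

$$
\int\Big(|\nabla\rho|^2+2\varepsilon^2(n-1)^2+\varepsilon^2v^2n|u-e|^2\Big)+2\varepsilon^2(1-v^2)\int(n-1)=-2\int Vn . \tag{23}
$$

Here $\int(n-1)\ge\int(1-\tau)=\int(1-\sigma)\ge0$. The right side is bounded independently of $\Lambda$ and $v$.

A subsequence therefore converges locally in $C^1$ to a flow in the infinite channel, with $\rho-1\in H^1$ and $u-e\in L^2$. For $v=1$, we let $v\uparrow1$ along the sequence. The uniform Hölder bounds turn square integrability into uniform decay. Inequality (5) passes to the limit for compactly supported functions, and extends to $H^1$ by density.

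Finally, multiplying the stationary equation by $\partial_x\bar\psi$ gives the stress balance

$$
\frac{d}{dx}\Big\langle\tfrac12|\partial_x\psi|^2-\tfrac12|\nabla_y\psi|^2-\tfrac12\varepsilon^2(n-1)^2+\tfrac12\varepsilon^2v^2n\Big\rangle=\langle V\partial_xn\rangle .
$$

The stress has the same limit at both ends of the channel, so $F_d=0$. This proves (i) and (ii).

### 3.7 Nonlinear stability

In this subsection $v<1$, and constants may depend on the flow. The energy of $\psi Z$ relative to $\psi$ is

$$
\mathcal E=\int\Big(\tfrac12n|\nabla Z|^2+\varepsilon v\,nu\cdot\operatorname{Im}\big((\bar Z-1)\nabla Z\big)+\tfrac12\varepsilon^2n^2(|Z|^2-1)^2\Big).
$$

Initially $\langle Z\rangle$ is close to 1. As long as it does not vanish, it has an argument $\chi\in H^1(\mathbb R)$ that is continuous in time. Write $Z=e^{i\chi}(1+\zeta)$ with $\zeta=a+ib$, so that $\langle b\rangle=0$. Set $\mathcal N^2=\|\chi'\|_{L^2}^2+\|\zeta\|_{H^1}^2$. Then

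$$
\operatorname{Im}\big((\bar Z-1)\nabla Z\big)=2a\nabla(\chi+b)+|\zeta|^2\chi'e+\nabla(\chi+b-ab-\operatorname{Im}Z).
$$

The last term is an integrable gradient of an $L^2$ function. By (2), it does not contribute to $\mathcal E$. Using $\sup_x\langle|\zeta|^2\rangle\le C\mathcal N^2$ and Sobolev's inequality, we obtain

$$
\mathcal E=Q(a,\chi+b)+O(\mathcal N^3)\qquad\text{for }\mathcal N\le1 .
$$

Since $\langle b\rangle=0$, we have $\|\nabla(\chi+b)\|^2=\|\chi'\|^2+\|\nabla b\|^2$ and $\|b\|\le C\|\nabla b\|$ in $L^2$. Thus (5) gives $Q\ge c\mathcal N^2$.

Conservation of $\mathcal E$ and continuity in time now keep $\mathcal N$ below $C\|Z(0)-1\|_{H^1}$. In particular $|\langle Z\rangle|=1+\langle a\rangle$ stays above $1/2$, so the decomposition persists. The drag equals $-\int V\partial_x\big(n(2a+|\zeta|^2)\big)$, which is $O(\mathcal N)$. This proves (iii).

## 4 Discussion and conclusion

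For attractive obstacles, the equality of the critical velocity with Landau's value does not depend on the 1D reduction. In a three-dimensional Neumann channel it holds exactly, with no correction in the width. The condition $4\pi a_{sc}n_{1D}\le\varepsilon_0^2$ corresponds to the low-density regime of Ref. [5], but it is imposed only on the incident beam. Inside the obstacle the density may be arbitrarily large and strongly nonuniform across the channel. If $V$ depends on $x$ alone, the construction can be carried out among functions of $x$. It then gives the 1D statement of Ref. [5] for the cubic nonlinearity and a well of any shape.

The sign of the potential is essential. At $v=1$, identity (23) holds in the infinite channel for any flow with the decay stated in (i), whatever the sign of $V$. Its left side is nonnegative. Hence a nonzero repulsive obstacle admits no such flow at the sound velocity.

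The result has limits. We have not evaluated $\varepsilon_0$. The simulations of Ref. [11] suggest that some restriction on the width is necessary, but we have not proved this. The unperturbed beam is uniform across the channel, so harmonic confinement and Dirichlet walls are not covered. Finally, the stability statement concerns small perturbations, and it does not describe the sudden introduction of a deep well.
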